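\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\re}{\mathrm{re}}
\newcommand{\im}{\mathrm{im}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\title[A short proof of Dynkin's correspondence]{A short proof of Dynkin's correspondence for symmetrizable Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Habib, Kus and Venkatesh proved that the subalgebras of a symmetrizable Kac-Moody algebra generated by pairs of opposite real root spaces are of Kac-Moody type, and that they correspond bijectively to real closed subroot systems and to $\pi$-systems of positive roots. We give a short proof of this theorem which covers linearly dependent and infinite $\pi$-systems. The bijections follow from two inductions on the height, without any theory of Coxeter groups or their reflection subgroups. The Kac-Moody type property follows by comparing two ideals.
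\end{abstract}

\maketitle

\section{Introduction}

Dynkin's study of the semi-simple subalgebras of a finite-dimensional semi-simple Lie algebra \cite{Dyn} begins with those which are normalized by a Cartan subalgebra. Such a subalgebra can be described by its roots, which form a closed subroot system, or by its simple roots, which form a $\pi$-system: no two of them differ by a root. For a symmetrizable Kac-Moody algebra $\lie g$ with root system $\Delta$, Morita \cite{Mor} and Naito \cite{Nai} showed that linearly independent $\pi$-systems still give rise to embedded Kac-Moody algebras (see also \cite{CRRRV,FN}), and Roy and Venkatesh \cite{RV} treated the real closed subroot systems of affine type. The general result is due to Habib, Kus and Venkatesh \cite[Theorem 1]{HKV}, who put the following three sets in bijection:
\begin{enumerate}
\item the $\pi$-systems of $\Delta$ consisting of positive roots,
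\item the real closed subroot systems of $\Delta$,
\item the root generated subalgebras of $\lie g$.
\end{enumerate}
They also proved that each algebra in (3) is of Kac-Moody type. A version of the bijections for superalgebras, restricted to the subroot systems which admit a $\pi$-system, was obtained later in \cite{HKP}.

A $\pi$-system of positive roots can be linearly dependent and even infinite, and the proof in \cite{HKV} deals with this in several stages. It adapts Deodhar's theorem on reflection subgroups \cite{Deo} to Kac-Moody root systems in order to find generators of a subroot system. It controls the signs of the roots by a length function argument, starting from a rank two embedding theorem in \cite{CRRRV}. For the Kac-Moody type property it constructs a homomorphism from the Serre presentation, shows that it is injective on each root space and that a certain sum of images is direct, deduces that the kernel is graded, and then appeals to the description of the graded ideals of each indecomposable block.

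The purpose of this note is to prove the full theorem (Theorem~\ref{main}) without these stages. The main point is to write down the $\pi$-system of a real closed subroot system $\Psi$ directly, as
$$\{\alpha\in\Psi^+:\ \alpha-\beta\notin\Delta^+\text{ for all }\beta\in\Psi^+\},\qquad \Psi^+=\Psi\cap\Delta^+.$$
This set is visibly a $\pi$-system. It generates $\Psi$ by an induction on the height, in which an imaginary difference $\alpha-\beta$ is handled by the fact that reflections do not change its sign (Proposition~\ref{exist}). For the Kac-Moody type property we observe that the positive part of the kernel is an ideal on its own, so that we never need to know in advance that the kernel is graded (Proposition~\ref{kernel}).

We use no result of \cite{HKV}. The only inputs are five facts about $\lie g$ itself from Kac's book \cite{Kac}, listed in Section~\ref{facts}. Four of them are elementary and suffice for the bijections. The fifth is the positivity of the contravariant Hermitian form \cite{KP}, which takes the place of the Serre presentation. Some ingredients are borrowed, and we reprove them: Lemma~\ref{realroots}, the statement \eqref{cone} and the height-and-pairing computation in Proposition~\ref{unique} appear in \cite[Propositions 2.4, 3.4 and 3.3]{HKV}, respectively. The descent in Proposition~\ref{unique} is the classical one for simple roots, and the idea of recognizing algebras of Kac-Moody type by a positive contravariant form is that of Borcherds \cite{Bor}.

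\medskip
Section~\ref{sec2} contains the definitions and the standard facts. In Section~\ref{sec3} we pass from $\pi$-systems to subroot systems and back, and in Section~\ref{sec4} we state the theorem and complete its proof.

\section{Preliminaries and real roots of subalgebras}\label{sec2}

\subsection{}\label{facts}
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a complex symmetrizable Kac-Moody algebra with standard invariant form $(\cdot,\cdot)$ and Weyl group $W$. We write $\Delta$, $\Delta^+$, $\Delta^{\re}$, $\Delta^{\im}$ for the sets of all, positive, real and imaginary roots, and $\hgt$ for the height. For $\alpha\in\Delta^{\re}$ we choose $x_{\pm\alpha}\in\lie g_{\pm\alpha}$ such that $[x_\alpha,x_{-\alpha}]$ is the coroot $\alpha^\vee$. Thus
$$\lambda(\alpha^\vee)=\frac{2(\lambda,\alpha)}{(\alpha,\alpha)},\qquad s_\alpha(\lambda)=\lambda-\lambda(\alpha^\vee)\alpha,\qquad\lambda\in\lie h^*.$$
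For $M\subseteq\Delta^{\re}$ put $M^+=M\cap\Delta^+$ and $W_M=\langle s_\alpha:\alpha\in M\rangle$. The following facts hold for all $\alpha\in\Delta^{\re}$ and $\beta\in\Delta$. (Statements made in \cite{Kac} for simple $\alpha$ carry over to real $\alpha$ by conjugation.)
\begin{enumerate}[label=(K\arabic*),leftmargin=*,itemsep=2pt]
\item The root $\beta$ is real if and only if $(\beta,\beta)>0$. We have $\lie g_\alpha=\bc x_\alpha$, and the only multiples of $\alpha$ in $\Delta$ are $\pm\alpha$ \cite[Propositions 5.1 and 5.2]{Kac}.
\item We have $\beta(\alpha^\vee)\in\bz$. If $\beta\ne\alpha$ and $(\beta,\alpha)>0$, then $\beta-\alpha\in\Delta$. If $\alpha+\beta\in\Delta$, then $[x_\alpha,\lie g_\beta]\neq0$ \cite[Propositions 3.6 and 5.1]{Kac}.
\item The operators $\ad x_{\pm\alpha}$ are locally nilpotent, and $e^{\ad x_{-\alpha}}e^{-\ad x_\alpha}e^{\ad x_{-\alpha}}$ maps $\lie g_\beta$ onto $\lie g_{s_\alpha(\beta)}$ \cite[Lemma 3.8]{Kac}.
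\item The set $\Delta^{\im}\cap\Delta^+$ is $W$-invariant \cite[Proposition 5.2]{Kac}.
\item The compact involution $\omega_0$, an antilinear automorphism of $\lie g$ with $\omega_0(\lie g_\beta)=\lie g_{-\beta}$, satisfies $-(x,\omega_0(x))>0$ for all non-zero $x\in\lie n^\pm$ \cite[\S2.7 and Theorem 11.7]{Kac}.
\end{enumerate}

\subsection{}
We use the terminology of \cite{HKV}.

\begin{defn}
Let $\Sigma$, $\Psi$ and $S$ be non-empty subsets of $\Delta^{\re}$.
\begin{itemize}[leftmargin=*,itemsep=2pt]
\item $\Sigma$ is a \textit{$\pi$-system of $\Delta$} if $\alpha-\beta\notin\Delta$ for all $\alpha,\beta\in\Sigma$.
\item $\Psi$ is a \textit{real closed subroot system} if for all $\alpha,\beta\in\Psi$ we have $s_\alpha(\beta)\in\Psi$, and also $\alpha+\beta\in\Psi$ whenever $\alpha+\beta\in\Delta^{\re}$. In particular $\Psi=-\Psi$.
\item $\lie g(S)$ is the subalgebra generated by the spaces $\lie g_{\pm\alpha}$, $\alpha\in S$. Subalgebras of this form are called \textit{root generated}, and we put $\Delta(\lie g(S))^{\re}=\{\alpha\in\Delta^{\re}:x_\alpha\in\lie g(S)\}$.
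\end{itemize}
\end{defn}

For a real closed subroot system $\Psi$, let $\Pi(\Psi)$ be the set of those $\beta\in\Psi^+$ which are not a non-negative rational linear combination of elements of $\Psi^+\setminus\{\beta\}$. These are the minimal elements for Deodhar's order, as in \cite[Section 3.1]{HKV}. We shall need nothing about $\Pi(\Psi)$ beyond its definition.

\subsection{}\label{realroots}
The next lemma is our source of real closed subroot systems.

\begin{lem}
The set $\Psi=\Delta(\lie g(S))^{\re}$ is a real closed subroot system containing $S$, and $\lie g(\Psi)=\lie g(S)$.
\end{lem}

\begin{proof}
The Chevalley involution permutes the generating subspaces of $\lie g(S)$, so $\Psi=-\Psi$. Hence $\lie g(\Psi)\subseteq\lie g(S)$, and equality holds since $S\subseteq\Psi$. Let $\alpha,\beta\in\Psi$. As $x_{\pm\alpha}\in\lie g(S)$, the operator in (K3) preserves $\lie g(S)$, and so $s_\alpha(\beta)\in\Psi$. If $\alpha+\beta$ is a real root, then $\lie g_{\alpha+\beta}=[x_\alpha,\lie g_\beta]\subseteq\lie g(S)$ by (K1) and (K2).
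\end{proof}

\subsection{}\label{free}
Let $B=(b_{ij})_{i,j\in I}$ be a generalized Cartan matrix, where $I$ may be infinite. Let $L=L(B)$ be the Lie algebra with generators $e_i,f_i,h_i$, $i\in I$, and relations
$$[h_i,h_j]=0,\qquad[e_i,f_j]=\delta_{ij}h_i,\qquad[h_i,e_j]=b_{ij}e_j,\qquad[h_i,f_j]=-b_{ij}f_j.$$
It is graded by the free abelian group on $I$, with $\deg e_i=-\deg f_i$ the $i$-th basis element and $\deg h_i=0$. Let $L^+$, $L^-$, $L^0$ be the subalgebras generated by the $e_i$, the $f_i$ and the $h_i$, respectively. The Jacobi identity and induction on the length of a Lie word give
\begin{equation}\label{lower}
[f_i,L^+]\subseteq\bc h_i+L^+,\qquad[e_i,L^-]\subseteq\bc h_i+L^-,
\end{equation}
and therefore $L=L^-\oplus L^0\oplus L^+$. By definition, $\lie g'(B)=L/\lie r$, where $\lie r$ is the largest graded ideal with $\lie r\cap L^0=0$ \cite[Remark 1.5]{Kac}. We have $\lie r=\lie r^-\oplus\lie r^+$ with $\lie r^\pm=\lie r\cap L^\pm$, and
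\begin{equation}\label{largest}
\lie r^\pm\text{ is the largest ideal of $L$ contained in }L^\pm.
\end{equation}
Indeed, $\lie r^\pm$ is an ideal by \eqref{lower}. Conversely, the homogeneous components of the elements of any ideal contained in $L^\pm$ span a graded ideal contained in $L^\pm$, and this ideal lies in $\lie r$.

\begin{defn}
A subalgebra $\lie a$ of $\lie g$ is of \textit{Kac-Moody type} if there is a surjective homomorphism $\lie g'(B)\to\lie a$ with central kernel for some symmetrizable, possibly infinite, generalized Cartan matrix $B$.
\end{defn}

\section{Positive \texorpdfstring{$\pi$}{pi}-systems and real closed subroot systems}\label{sec3}

\subsection{}\label{unique}
Let $\Sigma=\{\beta_i:i\in I\}\subseteq\Delta^+$ be a $\pi$-system of $\Delta$, indexed without repetitions. For $i\ne j$ we have $\beta_i-\beta_j\notin\Delta\cup\{0\}$, so by (K2)
\begin{equation}\label{obtuse}
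(\beta_i,\beta_j)\le0,\qquad[x_{\beta_i},x_{-\beta_j}]=0.
\end{equation}
Thus $b_{ij}=\beta_j(\beta_i^\vee)$ defines a generalized Cartan matrix $B_\Sigma$, which is symmetrizable because $(\beta_i,\beta_i)b_{ij}=2(\beta_i,\beta_j)$. Moreover, there is a surjective homomorphism
\begin{equation}\label{mapp}
p:L(B_\Sigma)\to\lie g(\Sigma),\qquad e_i\mapsto x_{\beta_i},\quad f_i\mapsto x_{-\beta_i},\quad h_i\mapsto\beta_i^\vee.
\end{equation}
Since $\Sigma\subseteq\Delta^+$, we have $p(L^\pm)\subseteq\lie n^\pm$ and $p(L^0)\subseteq\lie h$. Hence $\lie g(\Sigma)\cap\lie n^+=p(L^+)$, and so
\begin{equation}\label{cone}
\text{every positive root of $\lie g(\Sigma)$ is a sum of elements of $\Sigma$.}
\end{equation}

\begin{prop}
Let $\Sigma\subseteq\Delta^+$ be a $\pi$-system of $\Delta$ and $\Psi=\Delta(\lie g(\Sigma))^{\re}$. Then $\Pi(\Psi)=\Sigma$ and $\Psi=W_\Sigma(\Sigma)$. In particular, $W_\Sigma(\Sigma)$ is a real closed subroot system.
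\end{prop}

\begin{proof}
By Lemma~\ref{realroots}, $\Psi$ is a real closed subroot system containing $\Sigma$, and \eqref{cone} gives $\Pi(\Psi)\subseteq\Sigma$. Suppose that some $\beta\in\Sigma$ is a non-negative rational combination of elements of $\Psi^+\setminus\{\beta\}$. None of these is a multiple of $\beta$. Expanding them by \eqref{cone} and collecting the multiples of $\beta$ on the left, we get
$$c\,\beta=\sum_{\sigma\in\Sigma\setminus\{\beta\}}c_\sigma\sigma,\qquad c_\sigma\ge0\text{ not all zero}.$$
Taking heights gives $c>0$, while pairing with $\beta$ gives $c\le0$ by \eqref{obtuse}. This contradiction proves $\Pi(\Psi)=\Sigma$.

Clearly $W_\Sigma(\Sigma)\subseteq\Psi$. Both sets are symmetric, so it remains to show that each $\alpha\in\Psi^+$ lies in $W_\Sigma(\Sigma)$. We use induction on $\hgt\alpha$ and may assume $\alpha\notin\Sigma$. By \eqref{cone} and $(\alpha,\alpha)>0$, there is $\beta\in\Sigma$ with $n=\alpha(\beta^\vee)>0$. If the root $s_\beta(\alpha)=\alpha-n\beta\in\Psi$ were negative, then
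$$n\beta=\alpha+(-s_\beta(\alpha))$$
would be a sum of two elements of $\Psi^+\setminus\{\beta\}$, contrary to $\beta\in\Pi(\Psi)$. So $s_\beta(\alpha)$ is an element of $\Psi^+$ of smaller height than $\alpha$. By induction it lies in $W_\Sigma(\Sigma)$, and hence so does $\alpha$.
\end{proof}

\subsection{}\label{exist}
We now show that every real closed subroot system arises in this way.

\begin{prop}
Let $\Psi$ be a real closed subroot system. Then
$$\Sigma=\{\alpha\in\Psi^+:\ \alpha-\beta\notin\Delta^+\text{ for all }\beta\in\Psi^+\}$$
is a $\pi$-system of $\Delta$, and $W_\Sigma(\Sigma)=\Psi$.
\end{prop}

\begin{proof}
The set $\Sigma$ contains the elements of least height in $\Psi^+$, so it is non-empty. For $\alpha,\beta\in\Sigma$, neither $\alpha-\beta$ nor $\beta-\alpha$ is a positive root, so $\Sigma$ is a $\pi$-system. By Proposition~\ref{unique}, $\Psi'=W_\Sigma(\Sigma)$ is a real closed subroot system, and clearly $\Psi'\subseteq\Psi$.

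Suppose that $\Psi'\ne\Psi$ and choose $\alpha\in\Psi^+\setminus\Psi'$ of least height. As $\Psi$ and $\Psi'$ are symmetric,
\begin{equation}\label{small}
\mu\in\Psi,\quad|\hgt\mu|<\hgt\alpha\quad\Longrightarrow\quad\mu\in\Psi'.
\end{equation}
Since $\alpha\notin\Sigma$, we can write $\alpha=\beta+\gamma$ with $\beta\in\Psi^+$ and $\gamma\in\Delta^+$. Both summands have smaller height than $\alpha$, and in particular $\beta\in\Psi'$.

\smallskip
\textit{Case 1: $\gamma$ is real.} Then $\gamma=\alpha+(-\beta)\in\Psi$, so $\gamma\in\Psi'$ by \eqref{small}. Hence $\alpha=\beta+\gamma\in\Psi'$, a contradiction.

\smallskip
\textit{Case 2: $\gamma$ is imaginary.} Then $2(\alpha,\beta)=(\alpha,\alpha)+(\beta,\beta)-(\gamma,\gamma)>0$ by (K1), so $\hgt s_\beta(\alpha)<\hgt\alpha$. On the other hand $s_\beta(\alpha)=s_\beta(\gamma)-\beta$, where $s_\beta(\gamma)$ is positive by (K4), so
$$\hgt s_\beta(\alpha)>-\hgt\beta>-\hgt\alpha.$$
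Thus $s_\beta(\alpha)\in\Psi'$ by \eqref{small}. Applying $s_\beta$ gives $\alpha\in\Psi'$, again a contradiction.
\end{proof}

\begin{example}
It is essential to allow imaginary differences in the definition of $\Sigma$. Take $\Psi=\Delta^{\re}$ in type $A_1^{(1)}$, so that $\Psi^+=\{\alpha_0+k\delta,\ \alpha_1+k\delta:k\ge0\}$. No element of $\Psi^+$ is a sum of two others, so the usual recipe for simple roots would select all of $\Psi^+$. The recipe above discards the roots with $k\geq1$ and gives $\Sigma=\{\alpha_0,\alpha_1\}$.
\end{example}

\section{The correspondence and the Kac-Moody type property}\label{sec4}

\subsection{}
We can now state the theorem of Habib, Kus and Venkatesh and prove its first part.

\begin{thm}\label{main}
For a symmetrizable Kac-Moody algebra $\lie g$ there are bijections
$$\left\{\begin{array}{c}\pi\text{-systems }\Sigma\text{ of }\Delta\\ \text{with }\Sigma\subseteq\Delta^+\end{array}\right\}\longleftrightarrow
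\left\{\begin{array}{c}\text{real closed subroot}\\ \text{systems }\Psi\text{ of }\Delta\end{array}\right\}\longleftrightarrow
\left\{\begin{array}{c}\text{root generated}\\ \text{subalgebras of }\lie g\end{array}\right\}.$$
The first is $\Sigma\mapsto W_\Sigma(\Sigma)$, with inverse $\Psi\mapsto\Pi(\Psi)$. The second is $\Psi\mapsto\lie g(\Psi)$, with inverse $\lie g(S)\mapsto\Delta(\lie g(S))^{\re}$. Furthermore, every root generated subalgebra is of Kac-Moody type.
\end{thm}

\begin{proof}[Proof of the bijections]
By Proposition~\ref{unique}, the map $\Sigma\mapsto W_\Sigma(\Sigma)$ is well defined and has left inverse $\Pi$. By Proposition~\ref{exist} it is surjective. This gives the first bijection.

By Lemma~\ref{realroots}, the map $\lie g(S)\mapsto\Delta(\lie g(S))^{\re}$ is well defined and has left inverse $\Psi\mapsto\lie g(\Psi)$. It is surjective, because each real closed subroot system is of the form $W_\Sigma(\Sigma)=\Delta(\lie g(\Sigma))^{\re}$. This gives the second bijection.
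\end{proof}

The proof also shows that the subalgebra corresponding to $\Sigma$ is $\lie g(\Sigma)$. So every root generated subalgebra equals $\lie g(\Sigma)$ for a $\pi$-system $\Sigma\subseteq\Delta^+$, and it remains to determine the kernel of \eqref{mapp}.

\subsection{}\label{noideal}
The following lemma is the only place where (K5) is used.

\begin{lem}
An ideal $\lie j$ of $\lie g(S)$ which is contained in $\lie n^+$ or in $\lie n^-$ is zero.
\end{lem}

\begin{proof}
By invariance of the form, $\lie j^\perp=\{y\in\lie g(S):(\lie j,y)=0\}$ is an ideal of $\lie g(S)$. Since $(\lie n^\pm,\lie h)=0$, it contains $\alpha^\vee$ for each $\alpha\in S$, and hence also $[\alpha^\vee,x_{\pm\alpha}]=\pm2x_{\pm\alpha}$. Thus $\lie j^\perp=\lie g(S)$. Now $\omega_0$ permutes the generating subspaces of $\lie g(S)$ and therefore preserves $\lie g(S)$. So $(x,\omega_0(x))=0$ for all $x\in\lie j$, and $\lie j=0$ by (K5).
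\end{proof}

\subsection{}\label{kernel}
The next proposition completes the proof of Theorem~\ref{main}.

\begin{prop}
Let $\Sigma\subseteq\Delta^+$ be a $\pi$-system of $\Delta$. The map \eqref{mapp} induces a surjective homomorphism $\varphi:\lie g'(B_\Sigma)\to\lie g(\Sigma)$ whose kernel is
$$\ker\varphi=\Big\{\sum_ic_ih_i:\ \sum_ic_i\beta_i^\vee=0\Big\},$$
and this kernel is central.
\end{prop}

\begin{proof}
Since $p$ maps $L^-$, $L^0$, $L^+$ into $\lie n^-$, $\lie h$, $\lie n^+$, respectively, we have
$$\ker p=K^-\oplus K^0\oplus K^+,\qquad K^\pm=\ker p\cap L^\pm,\quad K^0=\ker p\cap L^0.$$
We claim that $K^+=\lie r^+$. The image $p(\lie r^+)$ is an ideal of $\lie g(\Sigma)$ contained in $\lie n^+$, so $\lie r^+\subseteq K^+$ by Lemma~\ref{noideal}. Conversely, $[e_i,K^+]\subseteq K^+$, and by \eqref{lower} and $p(h_i)\neq0$ also
$$[f_i,K^+]\subseteq\ker p\cap(\bc h_i+L^+)=K^+.$$
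As the $e_i$ and $f_i$ generate $L$, it follows that $K^+$ is an ideal of $L$, and \eqref{largest} gives $K^+\subseteq\lie r^+$. In the same way $K^-=\lie r^-$.

Hence $\ker p=\lie r\oplus K^0$, so $\varphi$ exists and has the stated kernel. Finally, let $h\in K^0$ and write $[h,e_i]=a_ie_i$, $[h,f_i]=-a_if_i$ with $a_i\in\bc$. Applying $p$ gives $a_ix_{\beta_i}=0$. Thus all $a_i$ vanish and $h$ is central.
\end{proof}

\begin{rem}
\begin{enumerate}[leftmargin=*]
\item Propositions~\ref{unique} and~\ref{exist} together show that, for every real closed subroot system $\Psi$,
$$\Pi(\Psi)=\Psi^+\setminus(\Psi^++\Delta^+).$$
\item If $\Sigma$ is linearly independent, then so are the coroots $\beta_i^\vee$, and $\varphi$ is an isomorphism. This recovers the embeddings of \cite{CRRRV,Mor,Nai} for $\pi$-systems of positive roots.
\end{enumerate}
\end{rem}

\end{document}
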